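\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{On unique factorization in power series\\ over limits of regular rings}
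\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $R$ be a unique factorization domain which is a direct limit of regular Noetherian rings along flat maps. We prove that $R[[t]]$ is a unique factorization domain, and that so is every complete filtered ring with associated graded ring $R$. This extends the solution of Landweber's problem by Jones and Paran, which concerns $R[[t]]$ for a polynomial ring $R$ in infinitely many variables. We also show that the theorem does not extend to all coherent regular unique factorization domains, by constructing a three-dimensional counterexample which is an increasing union of regular local rings.
\end{abstract}

\section{Introduction}\label{sec:intro}

When does unique factorization pass from a ring $R$ to the power series ring $R[[t]]$? In 1961 Samuel \cite{Samuel} showed that it need not, while he and Buchsbaum \cite{Buchsbaum} proved that it does whenever $R$ is regular\footnote{Without further qualification, \emph{regular} means Noetherian with regular local rings.}. Claborn \cite{Claborn} extended the positive result to divisor class groups. Work of Danilov \cite{Danilov} and Lipman \cite{Lipman} then showed that for a Noetherian unique factorization domain (UFD), any obstruction comes from the localizations of depth two.

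The first test for a non-Noetherian form of the Samuel--Buchsbaum theorem was proposed by Landweber \cite{Landweber} in 1974. He asked about the ring $R=A[x_1,x_2,\ldots]$, where $A$ is a regular UFD. Jones and Paran \cite{JP} recently proved that $R[[t]]$ is indeed a UFD, for any set of variables $x_i$. Their proof combines a finite irreducibility theorem with the retractions of $R$ onto its polynomial subrings in finitely many variables. Since then, following \cite{Tran,Paran}, Paran and Vo \cite{PV} have settled Bayart's problem: if $R[[t]]$ is a UFD, then so is $R[[t_1,\ldots,t_n]]$. These results leave two questions. Is it the polynomial structure of $A[x_1,x_2,\ldots]$ that matters, or only its regularity? And what happens for completions which are not power series rings, such as the $p$-adic completion of $\Z[x_1,x_2,\ldots]$?

Call a ring a \emph{flat limit of regular rings} if it is the direct limit of a directed system of regular rings with flat transition maps. Our main result is the following.

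\begin{letterthm}[Theorem \ref{thm:flat}]\label{A}
Let $R$ be a UFD which is a flat limit of regular rings. Then $R[[t]]$ is a UFD. More generally, a ring $B$ is a UFD in each of the following cases:
\begin{enumerate}
\item $B$ is $t$-adically complete for a non-zero-divisor $t\in B$, and $B/tB\cong R$.
\item $B$ is a complete filtered ring, and $\gr B\cong R$.
\end{enumerate}
\end{letterthm}

The theorem of Jones and Paran is the case $R=A[x_i\mid i\in I]$, $B=R[[t]]$. Theorem \ref{A} also applies to every localization of this ring $R$, to the $p$-adic completion mentioned above, and to rings without useful retractions. For instance, it determines the torsion-free abelian groups $G$ for which $A[G][[t]]$ is a UFD (Corollary \ref{cor:group}). If the flat limit $R$ is only a Krull domain, we obtain $\Cl(R)\cong\Cl(R[[t]])$, which extends Claborn's theorem (Theorem \ref{thm:class}).

Theorem \ref{A} comes from a criterion that involves only primes of height two. Recall that a ring is \emph{coherent regular} if each of its finitely generated ideals is finitely presented and has finite projective dimension \cite[Chapter 6]{Glaz}.

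\begin{letterthm}[Theorem \ref{thm:criterion}]\label{B}
Let $R$ be a UFD. Suppose that for all non-zero coprime $a,b\in R$ and all $c\notin(a,b)$ there is a prime $\fp$ of height two such that $c\notin(a,b)R_\fp$, and such that $R_\fp$ is coherent regular and is a direct limit of regular rings. Then all the conclusions of Theorem \ref{A} hold for $R$.
\end{letterthm}

No flatness is required in Theorem \ref{B}. Since flat limits of regular rings are coherent regular, it is natural to hope that the Samuel--Buchsbaum theorem holds for every coherent regular UFD. We show that it does not. Among direct limits of regular rings, we find the least dimension in which it fails.

\begin{letterthm}[Theorem \ref{thm:coherent}]\label{C}
Let $R$ be a coherent regular UFD which is a direct limit of regular rings. If $\dim R\leq2$, then $R[[t]]$ is a UFD. For every field $K$ there is such a ring $R$ of dimension three, with $K[x,y]\subset R\subset K[[x,y]]$, for which $R[[t]]$ is not a UFD.
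\end{letterthm}

In particular, neither the flatness in Theorem \ref{A} nor the height condition in Theorem \ref{B} can be dropped.

Our proofs do not use the results of \cite{JP} or \cite{PV}. Given $f,g\in B$, we study the ideals $J_n\subseteq R$ formed by the reductions of those $z$ for which $g$ divides $zf$ modulo $t^n$. The aim is to show that this descending chain stabilizes at a principal ideal. In \S\ref{sec:chain} we bound the length of a chain of ideals whose successive quotients have small annihilators. The bound comes from Gerstenhaber's inequality for commuting matrices and Lech's inequality for multiplicities. It does not depend on the ring, and for this reason it survives passage to the limit. In \S\ref{sec:factors} we show, by a determinant argument, that an obstruction to stabilization forces the annihilators to be small. Theorem \ref{B} is proved in \S\ref{sec:proof}, Theorem \ref{A} and its applications in \S\ref{sec:flat}, and Theorem \ref{C} in \S\ref{sec:coherent}.

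\section{Preliminaries}\label{sec:prelim}

Rings are commutative with identity, direct limits are taken over directed sets, and \emph{complete} includes separated. We write $\ell(M)$ for the length of a module and $(I:J)=\{c\mid cJ\subseteq I\}$. A \emph{filtered ring} is a ring $B$ with additive subgroups $F^n\supseteq F^{n+1}$, $n\in\Z$, such that $1\in F^0$, $F^mF^n\subseteq F^{m+n}$ and $\bigcup F^n=B$. It is complete if $B\to\varprojlim B/F^n$ is bijective, and $\gr B=\bigoplus F^n/F^{n+1}$.

We use the following standard facts from \cite[Chapters 2 and 6]{Glaz}. Over a coherent ring, the kernel of a map between finitely presented modules is finitely presented. Localizations of coherent regular rings are coherent regular. Over a local coherent regular ring, every finitely presented module has a finite minimal resolution by free modules of finite rank.

Note also that if $R=\varinjlim R_i$ and $\fp$ is a prime of $R$, then $R_\fp$ is the direct limit of the localizations of the $R_i$ at the preimages of $\fp$. The new transition maps are local, and they are flat if the old ones were.

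A non-zero ideal of a UFD is called \emph{primitive} if no prime element divides all its members. Every non-zero ideal has the form $dJ$ with $J$ primitive. Products and localizations of primitive ideals are primitive.

\begin{lemma}\label{lem:primitive}
Let $J$ be a primitive ideal of a UFD $R$.
\begin{enumerate}
\item For each $0\neq d\in R$, some non-zero element of $J$ is coprime to $d$.
\item If $\lambda\in\Frac R$ and $\lambda J\subseteq R$, then $\lambda\in R$.
\item If $R$ is local of dimension two, then $J$ contains a power of every finitely generated proper ideal.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply prime avoidance to the prime factors of $d$. In (2), the denominator of $\lambda$ in lowest terms divides every element of $J$. In (3), no prime other than the maximal ideal can contain $J$.
\end{proof}

It is convenient to name the hypotheses of Theorem \ref{B}.

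\begin{definition}
A local ring is \emph{planar} if it is a two-dimensional coherent regular UFD and a direct limit of regular rings. A UFD $R$ is \emph{admissible} if for all non-zero coprime $a,b\in R$ and all $c\notin(a,b)$ there is a prime $\fp$ such that $R_\fp$ is planar and $c\notin(a,b)R_\fp$.
\end{definition}

Admissibility is a substitute for Serre's conditions $(R_2)$ and $(S_3)$, which imply it for a Noetherian UFD. In this respect Theorem \ref{B} is modelled on the reduction to depth two in \cite{Danilov,Lipman}.

\begin{lemma}\label{lem:kernel}
If $S$ is planar, then the kernel of any linear map $S^q\to S^r$ is free of finite rank.
\end{lemma}

\begin{proof}
Let $M$ be the cokernel, and let $p$ be the length of its minimal free resolution. It suffices to show that $p\leq2$, so assume $p\geq1$. Choose non-zero coprime non-units $a,b\in S$. The entries of the last matrix of the resolution generate a proper ideal. By Lemma \ref{lem:primitive}(3) this ideal is nilpotent modulo $(a,b)$, so it kills a non-zero element of $S/(a,b)$. Hence $\Tor_p^S(M,S/(a,b))\neq0$. Since the Koszul complex on $a,b$ resolves $S/(a,b)$, we get $p\leq2$.
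\end{proof}

\section{A chain lemma}\label{sec:chain}

Gerstenhaber \cite{Gerstenhaber} proved that two commuting $n\times n$ matrices generate an algebra of dimension at most $n$. Wadsworth \cite{Wadsworth} extended this to modules over a polynomial ring in one variable over a principal ideal domain; see also \cite{Bergman}. We need the following variant. Its proof uses Fitting ideals in place of the Cayley--Hamilton argument of those papers.

\begin{lemma}\label{lem:gerstenhaber}
Let $(T,\fm)$ be a two-dimensional regular local ring, and let $M$ be a $T$-module of finite length. Then $\ell(T/\Ann M)\leq\ell(M)$.
\end{lemma}

\begin{proof}
Choose $x\in\fm\setminus\fm^2$, so that $V=T/xT$ is a discrete valuation ring. Let $N$ have finite length. Its zeroth Fitting ideal is contained in $\Ann N$. The image of this ideal in $V$ is the zeroth Fitting ideal of $N/xN$, which has colength $\ell(N/xN)$. Therefore
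$$\ell\big(T/(\Ann N+xT)\big)\leq\ell(N/xN).$$
Put $T'=T/\Ann M$. Then $x^iT'\cong T/\Ann(x^iM)$, so the case $N=x^iM$ reads $\ell(x^iT'/x^{i+1}T')\leq\ell(x^iM/x^{i+1}M)$. Now sum over $i\geq0$.
\end{proof}

Let $e(\fa)$ denote the Hilbert--Samuel multiplicity of an $\fm$-primary ideal $\fa$ of such a ring $T$. It reverses inclusions, it is unchanged by integral closure, and $e(\fa^s)=s^2e(\fa)$; see \cite[Chapter 11]{SH}. Moreover,
\begin{equation}\label{eq:lech}
\ell(T/\fa)\leq e(\fa)\leq2\,\ell(T/\fa).
\end{equation}
The first inequality holds because $T$ is Cohen--Macaulay: after enlarging the residue field, $e(\fa)$ is the colength of a minimal reduction of $\fa$. The second is Lech's inequality \cite[Theorem 3]{Lech}.

\begin{lemma}\label{lem:chain}
Let $S$ be planar and let $s\geq1$. Let $\fa\subseteq\fa_0\subseteq\fa_1\subseteq\cdots\subseteq\fa_m$ be finitely generated ideals, with $\fa$ proper and primitive. Suppose that $c^s\in\fa$ whenever $c\in(\fa_{j-1}:\fa_j)$ and $1\leq j\leq m$. Then $m\leq2s^2$.
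\end{lemma}

\begin{proof}
Put $\fb_j=(\fa_{j-1}:\fa_j)$. First let $S=T$ be a two-dimensional regular local ring. In this case we assume only that each $\fb_j$ is \emph{generated} by elements $c$ with $c^s\in\fa$. The ideal $\fb_j$ is proper and contains $\fa$, so both are primary to the maximal ideal. A product of $s$ generators of $\fb_j$ has its $s$-th power in $\fa^s$. Hence $\fb_j^s$ lies in the integral closure of $\fa$. By \eqref{eq:lech} and Lemma \ref{lem:gerstenhaber},
$$\ell(T/\fa)\leq e(\fa)\leq s^2e(\fb_j)\leq2s^2\,\ell(T/\fb_j)\leq2s^2\,\ell(\fa_j/\fa_{j-1}).$$
Summing over $j$ gives $m\,\ell(T/\fa)\leq2s^2\,\ell(T/\fa)$, so $m\leq2s^2$.

We reduce the general case to this one. Fix finite lists of generators for $\fa,\fa_0,\ldots,\fa_m$, each list extending the previous one, and the first containing two non-zero coprime elements $a,b$. For a given $j$, let $x_1,\ldots,x_q$ and $y_1,\ldots,y_r$ be the lists for $\fa_{j-1}$ and $\fa_j$, and define
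$$\alpha_j\colon S^{1+qr}\to S^r,\qquad\big(c,(\lambda_{\mu\nu})\big)\mapsto\Big(cy_\mu-\sum_\nu\lambda_{\mu\nu}x_\nu\Big)_{1\leq\mu\leq r}.$$
Then $\fb_j$ is the set of first coordinates of elements of $\ker\alpha_j$. By Lemma \ref{lem:kernel}, the cokernel of $\alpha_j$ has a free resolution
\begin{equation}\label{eq:complex}
0\to S^p\xrightarrow{\ \beta_j\ }S^{1+qr}\xrightarrow{\ \alpha_j\ }S^r.
\end{equation}
This cokernel is killed by $a$ and $b$. Together with the hypothesis and Lemma \ref{lem:primitive}(3), this gives:
\begin{enumerate}
\item[(i)] $\alpha_j\beta_j=0$, and multiplication by $a$ and by $b$ on \eqref{eq:complex} is null-homotopic;
\item[(ii)] every entry $c$ of the first row of $\beta_j$ satisfies $c^s\in\fa$;
\item[(iii)] every listed generator of $\fa$ has a power in $(a,b)$.
\end{enumerate}
These statements are witnessed by finitely many polynomial identities among finitely many elements of $S$. Write $S=\varinjlim S_i$, with $S_i$ regular local and all maps local. For some $i$, the generators, the matrices and the witnesses lift to $S_i$ so that (i)--(iii) hold there for all $j$.

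The lifts of $a,b$ are non-zero non-units of the UFD $S_i$. They are coprime, because $S_i\to S$ is local. A prime $\fp$ minimal over them therefore has height two. Let $T=(S_i)_\fp$, and let $\fa'\subseteq\fa'_0\subseteq\cdots\subseteq\fa'_m$ be the ideals of $T$ generated by the lifted lists. By (iii), $\fa'$ is primary to the maximal ideal. By (i), the lifted complex \eqref{eq:complex} over $T$ has homology of finite length. A complex $0\to F_2\to F_1\to F_0$ of finite free modules with homology of finite length, over a Noetherian local ring of depth two, is exact at $F_2$ and $F_1$; this is the acyclicity lemma \cite[Chapitre I, Lemme 1.8]{PS}. So $(\fa'_{j-1}:\fa'_j)$ is generated by the first row of the lift of $\beta_j$. By (ii) the first case applies, and $m\leq2s^2$.
\end{proof}

\section{Approximate common factors}\label{sec:factors}

In this section $B$ is a domain, $t\in B$ is a prime element, and $R=B/tB$. A bar denotes reduction modulo $t$. We do not assume that $B$ is complete, so we are free to localize it at a prime containing $t$.

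\begin{lemma}\label{lem:cancel}
Let $D,w\in B$ with $\bar D\neq0$, and let $j,k\geq0$.
\begin{enumerate}
\item If $t^kw\in(D,t^{k+j})$, then $w\in(D,t^j)$.
\item Suppose that $R$ is a UFD and that $y\in B$ has $\bar y$ coprime to $\bar D$. If $yw\in(D,t^k)$, then $w\in(D,t^k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $t^kw=Dz+t^{k+j}z'$, then $t^k\mid z$, since $t$ is a prime not dividing $D$. This gives (1). For (2), let $k\geq1$ and write $w=Dz+t^{k-1}w'$ by induction. By (1), $\bar D$ divides $\bar y\bar w'$. Hence it divides $\bar w'$, and $w\in(D,t^k)$.
\end{proof}

Fix $f,g\in B$ with $\bar g\neq0$. For $n\geq0$ put
$$L_n=\{z\in B\mid zf\in(g,t^n)\},$$
and for $n\geq1$ define ideals of $R$ by
$$J_n=\{\bar z\mid z\in L_n\},\qquad I_n=\{\bar c\mid c\in B,\ t^{n-1}c\in(f,g)\}.$$
The $J_n$ decrease, the $I_n$ increase, and all of them contain $\bar g$. The formation of $L_n,J_n,I_n$ commutes with localization.

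\begin{lemma}\label{lem:IJ}
For $n\geq1$ we have $L_n\cap tB=tL_{n-1}$ and $J_n/J_{n+1}\cong I_{n+1}/I_n$. If $R$ is coherent, then all $I_n$ and $J_n$ are finitely generated.
\end{lemma}

\begin{proof}
The first equality follows from Lemma \ref{lem:cancel}(1). It shows that
$$J_n/J_{n+1}\cong L_n/(L_{n+1}+tL_{n-1}).$$
For $z\in L_n$ write $zf=yg+t^nc$. By the same lemma $\bar c$ is determined modulo $\bar g$, so $z\mapsto\bar c$ defines a surjective linear map $L_n\to I_{n+1}/I_n$. It vanishes on $L_{n+1}$ and on $tL_{n-1}$. Conversely, suppose that $\bar c\in I_n$. Then $c=c'+tc''$ with $t^{n-1}c'=z'f-y'g$ for some $z',y'\in B$. Thus $z'\in L_{n-1}$ and
$$(z-tz')f=(y-ty')g+t^{n+1}c'',$$
so $z\in L_{n+1}+tL_{n-1}$. This proves the isomorphism.

If $R$ is coherent, then $I_1=(\bar f,\bar g)$ and $J_1=(\bar g:\bar f)$ are finitely generated. Suppose that $I_n$ and $J_n$ are. The map $J_n\to R/I_n$ just constructed has image $I_{n+1}/I_n$ and kernel $J_{n+1}$, so $I_{n+1}$ and $J_{n+1}$ are finitely generated too.
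\end{proof}

Call $n_0\geq1$ a \emph{stable index} if $J_nR_\fp=J_{n_0}R_\fp$ for all $n\geq n_0$ and all primes $\fp$ of height one. If $R$ is a Krull domain then a stable index exists, because only finitely many such $\fp$ contain $\bar g$, and each $R_\fp/\bar gR_\fp$ has finite length.

For the rest of the section, $R$ is a UFD and $n_0$ is a stable index. We fix $0\neq d\in R$ such that
$$J_n=dJ'_n\quad\text{with $J'_n$ primitive, for all }n\geq n_0.$$

\begin{definition}
Let $k\geq1$. An element $D\in B$ is a \emph{common factor of order $k$} if $\bar D=d$ and $L_n\subseteq(D,t^k)$ for all sufficiently large $n$.
\end{definition}

Every lift of $d$ is a common factor of order $1$.

\begin{lemma}\label{lem:dinJ}
If a common factor of order $k$ exists, then $d\in J_k$.
\end{lemma}

\begin{proof}
Let $D$ be one, and choose $n\geq\max(k,n_0)$ with $L_n\subseteq(D,t^k)$. As $g\in L_n$, we have $g\equiv DE\pmod{t^k}$ for some $E$, and $\bar E\neq0$. By Lemma \ref{lem:primitive}(1) there is $z\in L_n$ with $\bar z/d$ coprime to $\bar E$. Write $z\equiv Dy\pmod{t^k}$, so that $\bar y=\bar z/d$. From $zf\in(g,t^k)$ we get $Dyf\in(DE,t^k)$. Since $t\nmid D$, this gives $yf\in(E,t^k)$. Now $f\in(E,t^k)$ by Lemma \ref{lem:cancel}(2). Hence $Df\in(g,t^k)$, that is, $D\in L_k$.
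\end{proof}

Let $D$ be a common factor of order $k$. We describe the obstruction to raising its order. Fix $n_1\geq n_0$ with $L_{n_1-1}\subseteq(D,t^k)$. For $z\in L_{n_1-1}$ write
$$z=Dy+t^kw,$$
and let $\omega(z)$ be the class of $\bar w$ in $R/dR$. By Lemma \ref{lem:cancel}(1), $\omega$ is a well-defined $B$-linear map. It vanishes on $tL_{n_1-1}=L_{n_1}\cap tB$. Hence there is an $R$-linear map $\phi\colon J'_{n_1}\to R/dR$ with $\phi(\bar z/d)=\omega(z)$ for $z\in L_{n_1}$. Choose $0\neq b\in J'_{n_1}$ coprime to $d$, and let $h\in R$ represent $\phi(b)$. Since $b\phi(x)=x\phi(b)$ for $x\in J'_{n_1}$, we have
\begin{equation}\label{eq:obstruction}
b\,\omega(z)\equiv h\cdot(\bar z/d)\pmod d\qquad\text{for all }z\in L_{n_1}.
\end{equation}
We keep this notation in the next two statements.

\begin{lemma}\label{lem:raise}
If $h\in(b,d)$, then a common factor of order $k+1$ exists.
\end{lemma}

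\begin{proof}
Choose $E\in B$ with $h\equiv b\bar E\pmod d$, and put $D_1=D+t^kE$. Let $z=Dy+t^kw\in L_{n_1}$. Cancelling $b$ in \eqref{eq:obstruction} gives $w-Ey\in(D,t)=(D_1,t)$. Therefore $z=D_1y+t^k(w-Ey)\in(D_1,t^{k+1})$.
\end{proof}

The next proposition ties the obstruction to the chain $(J_n)$. As is usual in deformation theory in codimension two, we lift a Hilbert--Burch matrix and take its minors. Here the relations lift only after multiplication by an element $c$, and we compensate by replacing $t$ with $t/c$. The resulting exponent does not depend on the size of the matrix.

\begin{proposition}\label{prop:key}
Let $\fp$ be a prime of $R$ such that $S=R_\fp$ is planar. If $n\geq n_1$ and $c\in S$ satisfy $cJ_nS\subseteq J_{n+k}S$, then $c^kh\in(b,d)S$.
\end{proposition}

\begin{proof}
Localize $B$ at the preimage of $\fp$. This preserves \eqref{eq:obstruction} and the other relations above, so we may assume that $R=S$. We may also assume that $c\neq0$. Lift $c$ to $C\in B$ and put
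$$N=n+k,\qquad u=t/C,\qquad B'=B[u]\subseteq B_{(t)}.$$
The residue map $B_{(t)}\to\Frac R$ sends $u$ to $0$. As $B'=B+uB'$, it maps $B'$ onto $R$ with kernel $tB+uB'=uB'$. Thus $u$ is a prime element of $B'$ and $B'/uB'=R$. In particular Lemma \ref{lem:cancel} applies to $B'$ and $u$. We use bars for reduction modulo $u$ as well.

Let $\Delta=(\Delta_0,\ldots,\Delta_r)^{\mathsf T}$, with $r\geq1$, be a vector of generators of $J'_N$. By Lemma \ref{lem:kernel} their relations form a free module, of rank $r$. Let $X$ be an $r\times(r+1)$ matrix over $B$ such that the rows of $\bar X$ are a basis of this module. The vector of signed maximal minors of $\bar X$ is proportional to $\Delta$ over $\Frac R$. At each prime $\fq$ of height one, the map $R_\fq^{r+1}\to J'_NR_\fq=R_\fq$ splits, so these minors generate a primitive ideal. By Lemma \ref{lem:primitive}(2) the factor of proportionality is a unit of $R$. We may therefore assume that $\Delta$ is the vector of signed maximal minors of $\bar X$.

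Choose a vector $z=(z_0,\ldots,z_r)^{\mathsf T}$ with entries in $L_N$ and $\bar z=d\Delta$. Let $Z$ be the ideal of $B'$ generated by the $z_i$. For $1\leq j\leq k$ we have $cJ_{N-j}\subseteq J_N$, so Lemma \ref{lem:IJ} gives $CL_{N-j}\subseteq\sum_iz_iB+tL_{N-j-1}$. Multiplying by $u$, we get
$$tL_{N-j}\subseteq uZ+u\cdot tL_{N-j-1}.$$
Applying this for $j=1,\ldots,k$ in turn yields
$$tL_{N-1}\subseteq uZ+u^ktB\subseteq uZ+u^{k+1}B'.$$
The entries of $Xz$ lie in $L_N\cap tB=tL_{N-1}$. Hence there is a matrix $X'$ over $B'$ with
$$X'\equiv X\pmod u,\qquad X'z\equiv0\pmod{u^{k+1}}.$$
Let $\Delta'$ be the vector of signed maximal minors of $X'$. It reduces to $\Delta$, and Cramer's rule gives
\begin{equation}\label{eq:cramer}
\Delta'_\mu z_\nu\equiv\Delta'_\nu z_\mu\pmod{u^{k+1}}\qquad\text{for all }\mu,\nu.
\end{equation}

We claim that $z\equiv D'\Delta'\pmod{u^{k+1}}$ for some $D'\in B'$. Modulo $u$ we can take $D'=D$. Suppose that $z=D'\Delta'+u^jv$ for a vector $v$, where $1\leq j\leq k$. By \eqref{eq:cramer}, $\Delta_\mu\bar v_\nu=\Delta_\nu\bar v_\mu$ for all $\mu,\nu$. So $\bar v=\lambda\Delta$ with $\lambda\in\Frac R$, and $\lambda\in R$ by Lemma \ref{lem:primitive}(2). Adding $u^j$ times a lift of $\lambda$ to $D'$ gives the congruence modulo $u^{j+1}$. This proves the claim.

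Finally, choose $\rho_i\in B$ such that $b_1=\sum\bar\rho_i\Delta_i$ is coprime to $d$. Put $z^*=\sum\rho_iz_i\in L_N$ and $\Delta^*=\sum\rho_i\Delta'_i$, and write $z^*=Dy+t^kw$ with $y,w\in B$. By the claim,
$$D'\Delta^*-u^kC^kw\in(D,u^{k+1})B'.$$
Since $\Delta^*$ reduces to $b_1$, Lemma \ref{lem:cancel}(2) shows that $D'\in DB'+u^kE$ for some $E\in B'$. Lemma \ref{lem:cancel}(1) then gives $\bar Eb_1\equiv c^k\bar w\pmod d$. By \eqref{eq:obstruction}, $b\bar w\equiv hb_1\pmod d$. Hence $b\bar Eb_1\equiv c^khb_1\pmod d$, and cancelling $b_1$ gives $c^kh\in(b,d)$.
\end{proof}

\section{Proof of Theorem \ref{B}}\label{sec:proof}

We first combine the two preceding sections. Completeness is still not needed.

\begin{proposition}\label{prop:stable}
Let $t$ be a prime element of a domain $B$ such that $R=B/tB$ is an admissible UFD. Let $f,g\in B$ with $\bar g\neq0$, and let $n_0$ be a stable index. Then $J_{n_0}$ is principal, and $J_n=J_{n_0}$ for all $n\geq n_0$.
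\end{proposition}

\begin{proof}
In the notation of \S\ref{sec:factors}, we must show that $d\in J_n$ for all $n$. By Lemma \ref{lem:dinJ} it suffices to find common factors of all orders. Suppose that there is one of order $k$ and none of order $k+1$, and choose $n_1,b,h$ as in \eqref{eq:obstruction}. By Lemma \ref{lem:raise}, $h\notin(b,d)$. So there is a planar localization $S=R_\fp$ in which the ideal $\fc=((b,d)S:h)$ is proper. This ideal is finitely generated by coherence, and it is primitive since it contains $b$ and $d$.

By Lemma \ref{lem:IJ}, the ideals $I_nS$ are finitely generated, and for $n\geq n_0$ the module $I_{n+1}/I_n$ vanishes at all primes of height one. Hence there is $0\neq d'\in S$ such that
$$I_{n_1+jk}S=d'\fa_j\qquad(j\geq0),$$
where $\fa_0\subseteq\fa_1\subseteq\cdots$ are finitely generated primitive ideals of $S$. The ideal $\fa=\fc\fa_0$ is finitely generated, proper and primitive. By Lemma \ref{lem:primitive}(3), $\fc^M\subseteq\fa$ for some $M\geq1$.

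Let $j\geq1$ and $c\in(\fa_{j-1}:\fa_j)$, and put $n=n_1+(j-1)k$. Then $c$ kills $I_{n+k}S/I_nS$. By Lemma \ref{lem:IJ} it kills $J_iS/J_{i+1}S$ for $n\leq i<n+k$, so $c^kJ_nS\subseteq J_{n+k}S$. Proposition \ref{prop:key} gives $c^{k^2}\in\fc$, and therefore $c^{k^2M}\in\fa$. Thus the hypotheses of Lemma \ref{lem:chain} hold with $s=k^2M$ and with $m$ arbitrarily large, which is impossible.
\end{proof}

To treat both kinds of completion at once, we allow a grading. Let $B=\bigoplus_{i\in\Z}B_i$ be a graded domain and $t$ a homogeneous prime element. We say that $B$ is \emph{degreewise complete} if each $B_i$ is complete with respect to the subgroups $B_i\cap t^nB$. For the trivial grading this means that $B$ is $t$-adically complete.

\begin{lemma}\label{lem:limit}
Let $B$ be degreewise complete, let $f,g\in B$ be homogeneous with $\bar g\neq0$, and put $L=(g:f)$. Suppose that $J_n=J_{n_0}$ for all $n\geq n_0$. Then the image of $L$ in $B/tB$ is $J_{n_0}$. Any finite set of homogeneous elements of $L$ whose images generate $J_{n_0}$ generates $L$.
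\end{lemma}

\begin{proof}
All the ideals involved are homogeneous. For $n\geq n_0$, Lemma \ref{lem:IJ} gives $L_n=L_{n+1}+tL_{n-1}$. Since $tL_n\subseteq L_{n+1}$, induction yields
$$L_n\subseteq L_{n+1}+t^{n-n_0+1}B\qquad(n\geq n_0).$$
So a homogeneous $z_{n_0}\in L_{n_0}$ extends to a sequence $z_n\in L_n$, of constant degree, with $z_{n+1}\equiv z_n\pmod{t^{n-n_0+1}}$. Its limit $z$ lies in every $L_m$ and has $\bar z=\bar z_{n_0}$. Write $zf\equiv y_mg\pmod{t^m}$, with the $y_m$ homogeneous of constant degree. As $t\nmid g$, we have $y_{m+1}\equiv y_m\pmod{t^m}$. The limit $y$ of the $y_m$ satisfies $zf=yg$, so $z\in L$. This proves the first assertion.

Let $w_1,\ldots,w_r$ be as in the second assertion. We have $L\cap tB=tL$, again because $t\nmid g$. So every homogeneous $z\in L$ can be written as $\sum a_iw_i+tz'$ with $z'\in L$, all terms being homogeneous of the same degree. Repeating this with $z'$ and passing to the limit, we get $z\in(w_1,\ldots,w_r)$.
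\end{proof}

\begin{theorem}\label{thm:criterion}
Let $R$ be an admissible UFD. A ring $B$ is a UFD in each of the following cases:
\begin{enumerate}
\item $B$ is $t$-adically complete for a non-zero-divisor $t\in B$, and $B/tB\cong R$.
\item $B$ is a complete filtered ring, and $\gr B\cong R$.
\end{enumerate}
In particular, $R[[t]]$ is a UFD.
\end{theorem}

\begin{proof}
In case (1), filter $B$ by the powers of $t$, so that $\gr B$ is a polynomial ring in one variable over $R$. In both cases $\gr B$ is then a UFD. Hence $B$ is a domain, and taking initial forms is multiplicative. By completeness, an element is a unit if its initial form is. The number of prime factors of the initial form of $z\neq0$ therefore bounds the length of any factorization of $z$ into non-units. So every non-zero non-unit is a product of irreducibles.

Let $g$ be irreducible. We must show that $g$ is prime. It suffices to show that $(g:f)$ is principal for each $f\neq0$, since a principal ideal containing $g$ is either $B$ or $gB$.

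In case (1), $t$ is prime, so we may assume that $\bar g\neq0$. Then $(g:f)$ is principal by Proposition \ref{prop:stable} and Lemma \ref{lem:limit}, with the trivial grading.

In case (2), let $t$ be a new variable and consider the Rees ring
$$\widetilde B=\bigoplus_{n\in\Z}F^nt^{-n}\subseteq B[t,t^{-1}],$$
with $F^nt^{-n}$ in degree $n$. The part of $t^m\widetilde B$ of degree $n$ is $F^{n+m}t^{-n}$. Thus $\widetilde B/t\widetilde B\cong\gr B\cong R$, and $\widetilde B$ is degreewise complete. Multiply $f$ and $g$ by powers of $t$ to obtain homogeneous elements $\tilde f,\tilde g\in\widetilde B\setminus t\widetilde B$. By Proposition \ref{prop:stable}, the ideals $J_n$ of this pair stabilize at a principal ideal. Its generator divides the reduction of $\tilde g$ in the graded domain $\gr B$, so it is homogeneous. By Lemma \ref{lem:limit}, $(\tilde g:\tilde f)$ is generated by one element $zt^{-n}$ with $z\in B$. Inverting $t$ gives $(g:f)B[t,t^{-1}]=zB[t,t^{-1}]$, and so $(g:f)=zB$.
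\end{proof}

\section{Flat limits and Landweber's problem}\label{sec:flat}

\begin{lemma}\label{lem:flat}
A flat limit $R=\varinjlim R_i$ of regular rings is coherent. If it is a UFD, then it is admissible.
\end{lemma}

\begin{proof}
Each map $R_i\to R$ is flat, so every finitely generated ideal of $R$ has the form $J\otimes_{R_i}R$ for an ideal $J$ of some $R_i$. A finite resolution of $J$ by finitely generated projective modules remains exact over $R$. Hence $R$ is coherent regular.

Suppose that $R$ is a UFD. Let $a,b$ be non-zero and coprime, let $c\notin(a,b)$, and let $\fp$ be a prime minimal over $((a,b):c)$. Then $c\notin(a,b)R_\fp$, and it remains to show that $\dim R_\fp=2$. After localizing, we may assume that $R=R_\fp$ and that the $R_i$ are regular local rings over which $R$ is faithfully flat. In particular they are subrings of $R$.

For large $i$ we have $a,b,c\in R_i$. Then $a,b$ are coprime non-units of $R_i$, so they form a regular sequence. By flatness, the ideal $((a,b)R_i:c)$ extends to $((a,b)R:c)$. By faithful flatness, its radical is therefore the maximal ideal of $R_i$. Hence $R_i/(a,b)$ has depth zero, and $\dim R_i=2$. A finite strict chain of primes of $R$ contracts to a strict chain in $R_i$ for large $i$, so $\dim R\leq2$. Equality holds because no prime of height one contains both $a$ and $b$.
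\end{proof}

\begin{theorem}\label{thm:flat}
Let $R$ be a UFD which is a flat limit of regular rings. Then $R[[t]]$ is a UFD, and so is every ring $B$ as in (1) or (2) of Theorem \ref{thm:criterion}.
\end{theorem}

\begin{proof}
Combine Lemma \ref{lem:flat} with Theorem \ref{thm:criterion}.
\end{proof}

The class of rings $R$ in this theorem contains the regular UFDs. It is closed under localization and under adjoining any set of variables. This gives a second solution of Landweber's problem, along with the following variants.

\begin{corollary}\label{cor:completions}
Let $I$ be a set.
\begin{enumerate}
\item Let $R$ be as in Theorem \ref{thm:flat}. Grade $P=R[x_i\mid i\in I]$ by giving each $x_i$ a non-negative integer weight. Then $\prod_{n\geq0}P_n$, with the multiplication of formal series, is a UFD.
\item Let $A$ be a ring and $\fq$ an ideal generated by a finite regular sequence, such that $A/\fq$ is a regular UFD. Then the $\fq$-adic completion of $A[x_i\mid i\in I]$ is a UFD. In particular, the $p$-adic completion of $\Z[x_i\mid i\in I]$ is a UFD for each prime $p$.
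\end{enumerate}
\end{corollary}

\begin{proof}
For the natural filtrations, the associated graded ring is $P$ in (1), and a polynomial ring over $A/\fq$ in (2).
\end{proof}

Giving weight one to finitely many variables and weight zero to the others, we recover from (1) that $A[x_i\mid i\in I][[t_1,\ldots,t_n]]$ is a UFD for a regular UFD $A$, as is known by \cite{JP,PV}. Giving $x_i$ weight $i$, for $i=1,2,\ldots$, produces the full power series ring in countably many variables studied by Cashwell and Everett \cite{CE}.

\begin{corollary}\label{cor:group}
Let $A$ be a regular UFD and $G$ a torsion-free abelian group. Then $A[G][[t]]$ is a UFD if and only if every subgroup of $G$ of rank one is cyclic.
\end{corollary}

\begin{proof}
Gilmer and Parker \cite{GP} proved that the condition on $G$ holds if and only if $A[G]$ is a UFD. It is therefore necessary, since the coefficient ring of a factorial power series ring is a UFD. Conversely, $A[G]$ is the union of the Laurent polynomial rings $A[H]$, for $H\subseteq G$ finitely generated, and $A[H']$ is free over $A[H]$ when $H\subseteq H'$. So Theorem \ref{thm:flat} applies.
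\end{proof}

This covers Gilmer's finite-dimensional non-Noetherian UFDs \cite{Gilmer}, which are group algebras $K[G]$ over a field, with $G$ of finite rank. The retraction criterion of \cite{JP} gives no information on them: a retraction of $K[G]$ onto a subalgebra containing a transcendence basis has zero kernel, so it is the identity.

We can also dispense with unique factorization in $R$. Recall that if $R$ is a Krull domain then so is $R[[t]]$; see \cite{GH}.

\begin{theorem}\label{thm:class}
Let $R$ be a Krull domain which is a flat limit of regular rings. Then the natural map $\Cl(R)\to\Cl(R[[t]])$ is an isomorphism.
\end{theorem}

\begin{proof}
Let $\fm$ be a maximal ideal of $R$. Then $R_\fm$ is a flat limit of regular local rings, so the intersection of two of its principal ideals is principal. Being a Krull domain, $R_\fm$ is a UFD, and it is admissible by Lemma \ref{lem:flat}.

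In a Krull domain, a prime of height one containing $g\neq0$ has the form $(g:f)$, by the approximation theorem. Since $R$ is coherent, its primes of height one are thus finitely generated and locally principal. So $\Cl(R)=\Pic(R)$, and injectivity follows by reducing modulo $t$.

Let $L\neq(t)$ be a prime of height one in $B=R[[t]]$. Write $L=(g:f)$ with $\bar g\neq0$, and let $n_0$ be a stable index. Apply Proposition \ref{prop:stable} to the localization of $B$ at $\fm+tB$, for every $\fm$. We find that $J_n=J_{n_0}$ for $n\geq n_0$ and that $J=J_{n_0}$ is locally principal. It is finitely generated by Lemma \ref{lem:IJ}, hence invertible. By Lemma \ref{lem:limit}, $L$ maps onto $J$, and an $R$-linear section of this map induces a surjection $J\otimes_RB\to L$. Both modules are torsion-free of rank one, so it is an isomorphism. Hence the class of $L$ comes from $\Cl(R)$, and such classes generate $\Cl(B)$.
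\end{proof}

\section{Coherent regular UFDs}\label{sec:coherent}

We now construct the counterexample of Theorem \ref{C}. It is a nested union of the kind studied by Heinzer, Rotthaus and Wiegand \cite[Theorem 4.1]{HRW}, who obtained in this way a three-dimensional local UFD whose maximal ideal has two generators. We carry out their construction along both coordinate axes at once, using series in the product $xy$.

Let $K$ be a field. Series over a field $K_0$ which are algebraically independent over $K_0$ remain so over any extension of $K_0$, as one sees by splitting a relation along a basis of the extension. A cardinality argument over the prime field therefore provides
$$\varphi=\sum_{n\geq1}\alpha_nT^n,\qquad\psi=\sum_{n\geq1}\beta_nT^n$$
in $K[[T]]$ such that $T,\varphi,\psi$ are algebraically independent over $K$ and over its extensions. Let $\varphi_n,\psi_n$ be the sums of their terms of degree at most $n$. In $\widehat R=K[[x,y]]$ put $u=\varphi(xy)$, $v=\psi(xy)$, and for $n\geq0$,
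$$u_n=\frac{u-\varphi_n(xy)}{x^n},\qquad v_n=\frac{v-\psi_n(xy)}{y^n}.$$
Viewing $u,v$ in $K(y)[[T]]$ with $T=xy$ shows that $x,y,u,v$ are algebraically independent over $K$. So $P_n=K[x,y,u_n,v_n]$ is a polynomial ring in four variables. We have
\begin{equation}\label{eq:recursion}
u_n=x(u_{n+1}+\alpha_{n+1}y^{n+1}),\qquad v_n=y(v_{n+1}+\beta_{n+1}x^{n+1}),
\end{equation}
so $P_n\subseteq P_{n+1}$. Let $P=\bigcup P_n$. By \eqref{eq:recursion}, $(x,y)P$ is the maximal ideal of elements with zero constant term. Define
$$R=P_{(x,y)}\subset\widehat R,\qquad\fm=(x,y)R.$$
Then $R$ is an increasing union of four-dimensional regular local rings.

\begin{lemma}\label{lem:exUFD}
The ring $R$ is a UFD in which $x$ and $y$ are non-associate primes. Moreover $v\notin xR$ and $u\notin yR$.
\end{lemma}

\begin{proof}
By \eqref{eq:recursion}, $P/xP$ is the direct limit of the polynomial rings $K[y,u_n,v_n]$ under the maps $u_n\mapsto0$, $v_n\mapsto yv_{n+1}$. This limit is the domain $K[y,w,w/y,w/y^2,\ldots]$, where the variable $w$ is the image of $v$. So $x$ is a prime of $P$ which divides neither $y$ nor $v$. The symmetric statement holds for $y$.

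Since $P\subset\widehat R$, no non-zero element of $P$ is divisible by arbitrarily high powers of $x$ or of $y$. Also $P[1/xy]=K[x^{\pm1},y^{\pm1},u,v]$ is a UFD. Nagata's argument now applies. Each prime of $P[1/xy]$ has an associate in $P$ divisible by neither $x$ nor $y$, and this associate is prime in $P$. Every non-zero element of $P$ is a constant times a product of such primes and of powers of $x$ and $y$. Thus $P$ is a UFD, and the assertions pass to $R$.
\end{proof}

\begin{lemma}\label{lem:exprimes}
For every prime $\fp\neq\fm$, the ring $R_\fp$ is a regular local ring of dimension at most two. Moreover $\dim R=3$.
\end{lemma}

\begin{proof}
In $K[x,y]/(x,y)^n\to R/\fm^n\to\widehat R/\fm^n\widehat R$, the first map is surjective and the composite is bijective. So both maps are bijective. If $\fp\widehat R$ contained some $\fm^n$, we would get $\fm^n\subseteq\fp+\fm^{n+1}$, and then $\fm^n\subseteq\fp$ by Nakayama's lemma. Hence $\fp$ lies in a prime $\fq$ of $\widehat R$ of height one. It suffices to treat $\fp=\fq\cap R$.

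Suppose that $xy\notin\fq$. Every non-zero element of $K[xy,u,v]\subset K[[xy]]$ is a power of $xy$ times a unit of $\widehat R$, so it lies outside $\fq$. Thus $R_\fp$ is a localization of the principal ideal domain $K(xy,u,v)[x^{\pm1}]$.

Otherwise we may assume by symmetry that $\fq=x\widehat R$. Then the non-zero elements of $K[y]$ lie outside $\fq$. Inverting them in $P$ gives $W_0[v]$, where
$$W_0=K(y)[x,u_0,u_1,\ldots]\subset K(y)[[x]].$$
By \eqref{eq:recursion}, $xW_0$ is a maximal ideal. The localization $W$ of $W_0$ at this ideal lies in $K(y)[[x]]$, so $\bigcap x^nW=0$, and $W$ is a discrete valuation ring. As $x\in\fp$, the ring $R_\fp$ is a localization of the polynomial ring $W[v]$, which is regular of dimension two.

It follows that $\dim R\leq3$. The chain $0\subset xR\subset x\widehat R\cap R\subset\fm$ is strict, because $v\in x\widehat R\setminus xR$ and $y\notin x\widehat R$.
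\end{proof}

\begin{lemma}\label{lem:excoherent}
The kernel $N$ of any linear map $R^q\to R^r$ is free of finite rank. In particular, $R$ is coherent regular.
\end{lemma}

\begin{proof}
We first show that $N$ is flat. Let $M$ be the cokernel of the map. Call a module $E$ \emph{good} if $\Tor_i^R(N,E)\cong\Tor_{i+2}^R(M,E)$ vanishes for all $i\geq1$. The module $R/\fm$ is good, since the Koszul complex on $x,y$ resolves it. Hence modules of finite length are good, and so are their direct limits, which include all $\fm$-power torsion modules. By Lemma \ref{lem:exprimes}, modules over $R[1/x]$ or $R[1/y]$ are good. If a map $E\to E'$ has good target, kernel and cokernel, then the long exact sequences show that its image is good, and then that $E$ is good. Applied to $E\to E[1/y]$, this shows that every $x$-power torsion module is good. Applied next to $E\to E[1/x]$, it shows that every module is good. So $N$ is flat.

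Let $n$ be the rank of $N$. By flatness, $N\otimes_R\widehat R$ embeds in $N\otimes_R\Frac\widehat R$. The latter is an $n$-dimensional subspace of $(\Frac\widehat R)^q$, since $\Frac\widehat R$ is a field containing $R$. Thus $N\otimes_R\widehat R$ is a flat submodule of $\widehat R^q$. As $\widehat R$ is Noetherian and local, it is free of rank $n$. Consequently $\dim_KN/\fm N=n$.

Choose a map $R^n\to N$ which is bijective modulo $\fm$. By Lazard's theorem \cite{Lazard}, $N$ is a direct limit of free modules $F_\lambda$ of finite rank, and our map is the limit of compatible maps $R^n\to F_\lambda$ for large $\lambda$. These are injective modulo $\fm$, hence split injective. So $R^n\to N$ is injective with flat cokernel. This cokernel is torsion-free of rank zero, so it vanishes.
\end{proof}

\begin{theorem}\label{thm:coherent}
Let $R'$ be a coherent regular UFD which is a direct limit of regular rings. If $\dim R'\leq2$, then $R'[[t]]$ is a UFD. The three-dimensional ring $R$ constructed above is a coherent regular UFD and a direct limit of regular rings, but $R[[t]]$ is not a UFD.
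\end{theorem}

\begin{proof}
Suppose that $\dim R'\leq2$. If $a,b\in R'$ are non-zero and coprime and $c\notin(a,b)$, then a maximal ideal containing $((a,b):c)$ has height two, and the localization at it is planar. So $R'$ is admissible, and Theorem \ref{thm:criterion} applies.

The properties of $R$ were established in Lemmas \ref{lem:exUFD}--\ref{lem:excoherent}. In $R[[t]]$ consider
$$g=xy-t,\qquad f_1=u-\varphi(t),\qquad f_2=v-\psi(t).$$
In a product of two non-units of $R[[t]]$, the coefficient of $t$ lies in $\fm$. Hence $g$ is irreducible. It divides neither $f_1$ nor $f_2$, since $xy$ divides neither of the constant terms $u,v$, by Lemma \ref{lem:exUFD}.

Modulo $(g,t^n)$ we have $\varphi(t)\equiv\varphi_n(xy)$ and $\psi(t)\equiv\psi_n(xy)$. Therefore
$$f_1f_2\equiv(x^nu_n)(y^nv_n)\equiv t^nu_nv_n\equiv0\pmod{(g,t^n)}.$$
Write $f_1f_2\equiv q_ng\pmod{t^n}$. Since $t\nmid g$, the $q_n$ converge $t$-adically, and their limit $q$ satisfies $f_1f_2=qg$. So $g$ is irreducible but not prime.
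\end{proof}

One hypothesis in the first part of Theorem \ref{thm:coherent} may be superfluous. The assumption that a planar ring is a direct limit of regular rings was used only in Lemma \ref{lem:chain}, to bring lengths and multiplicities into play. We do not know whether $R[[t]]$ is a UFD for every coherent regular UFD $R$ of dimension two.

\end{document}
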